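# Master Equation for Second-Order Mean Field Games with State Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the master equation has a unique classical solution for monotone mean field games in which the players are driven by independent Brownian motions and must never leave an open set Ω. The set Ω is arbitrary, and the Hamiltonian may have any growth of order $q\in(1,2]$. In a bounded Lipschitz domain, the boundary condition is that the solution tends to $+\infty$. The proof differentiates the forward-backward system with respect to the initial measure. Energy estimates along optimal trajectories replace all estimates up to the boundary.

**Keywords:** mean field games, master equation, state constraints.

## 1. Introduction

In [11], Lasry and Lions studied the optimal control of a Brownian particle that is forbidden to leave a smooth bounded domain. No bounded drift can confine such a particle, so the optimal control is singular at the boundary. For the Hamiltonian $|p|^q$ with $1<q\le2$, they characterized the value function as the solution of a Hamilton–Jacobi equation that tends to $+\infty$ there. Parabolic equations with this boundary condition are studied in [13].

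Mean field games with state constraints are well developed in the absence of noise [2, 3]. With nondegenerate noise, Porretta and Ricciardi [15] solved the ergodic problem, and Graber and Rosengartner [7] treated ergodic games of controls. Constraints on the terminal state alone are considered in [1].

The master equation describes a game for all initial distributions at once. Its classical theory on the torus is due to Cardaliaguet, Delarue, Lasry and Lions [4]. In a domain there are four standard boundary regimes, listed in [6]. The master equation has been solved for three of them: reflection [16], invariance of the domain [17], and absorption [8, 6]. To our knowledge the fourth, state constraints, has remained open. Here the value function and the optimal drift are both unbounded, so the global Schauder estimates used in the other regimes are not available.

We settle this case. We also prove that the underlying time-dependent system is well posed, for which we know no earlier result. Neither statement requires any regularity of the boundary. We do not treat common noise, superquadratic Hamiltonians, or the $N$-player limit.

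Our method comes from the work of Graber and Sircar on Cournot games with absorption [8]. They avoid compatibility conditions at the boundary by testing the linearized system against bounded functions whose derivatives may blow up there. They close the estimates with an energy weighted by the equilibrium measure. We use the same class of test functions, but control their gradients only through that energy. This control is uniform in the starting point and does not depend on the geometry of Ω.

### 1.1. Description of the model

Fix $T>0$ and a nonempty open set $\Omega\subset\mathbb R^d$.

**Assumption 1.1 (Hamiltonian).** $H\in C^3(\Omega\times\mathbb R^d)$, and there are $q\in(1,2]$ and $C_H\ge1$ such that
$$0\le D_p^2H\le C_HI,\qquad C_H^{-1}|p|^q-C_H\le H(x,p)\le C_H(1+|p|^2).$$

Examples are $|p|^2$ and $(1+|p|^2)^{q/2}$. The Lagrangian $L(x,a)=\sup_p\{-a\cdot p-H(x,p)\}$ satisfies
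$$L(x,a)\ge |a|^2/(4C_H)-C_H.\tag{1.1}$$

A player starting from $x$ at time $t$ chooses a progressively measurable control $a$, on some filtered probability space carrying a Brownian motion $B$. The state follows $dX_s=a_s\,ds+\sqrt2\,dB_s$. The control is *admissible* if almost surely $X_s\in\Omega$ for all $s\in[t,T]$. Given a running cost $f$ and a terminal cost $g$, the player minimizes
$$J(a)=\mathbb E\Big[\int_t^TL(X_s,a_s)\,ds+\mathcal J(f,g)\Big],\qquad \mathcal J(f,g):=\int_t^Tf(s,X_s)\,ds+g(X_T).$$
We write $\phi(t,x)$ for the value function when $f=g=0$. It is the cost of confinement alone.

### 1.2. Derivative on a space of measures

Let $\mathcal M$ be the set of sub-probability measures on Ω, with the narrow topology. Let $\mathcal M_c$ be the subset of compactly supported measures. A function $\Psi$ on $\mathcal M$ has derivative $\Psi'=\frac{\delta\Psi}{\delta m}$ if $\Psi'$ is bounded and continuous on $\mathcal M\times\Omega$ and
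$$\Psi(\hat m)-\Psi(m)=\int_0^1\!\!\int_\Omega\Psi'\big((1-s)m+s\hat m,y\big)\,(\hat m-m)(dy)\,ds.$$

**Assumption 1.2 (Couplings).** Each $\Psi\in\{F,G\}$ is a function on $\Omega\times\mathcal M$ with a derivative $\Psi'(x,m,y)$, and the following hold.

1. $\Psi(\cdot,m)$ and $\Psi'(\cdot,m,\cdot)$ have derivatives up to order three that are bounded uniformly in $m$.
2. Both depend continuously on $m$ in the supremum norm, and $\|\Psi'(\cdot,m,\cdot)-\Psi'(\cdot,\hat m,\cdot)\|_\infty\le C\|m-\hat m\|_{TV}$.
3. $\int(\Psi(x,m)-\Psi(x,\hat m))\,(m-\hat m)(dx)\ge0$ for all $m,\hat m\in\mathcal M$.

Condition 3 is the monotonicity of Lasry and Lions [12]. An example is $\Psi(\cdot,m)=\rho*h(\rho*m)$, with $\rho\in C_c^\infty$ even and $h$ smooth and nondecreasing.

### 1.3. Statement of the main result

The master equation is
$$-\partial_tU-\Delta_xU+H(x,D_xU)-\int_\Omega\Big[\Delta_y\frac{\delta U}{\delta m}-H_p\big(y,D_xU(t,y,m)\big)\cdot D_y\frac{\delta U}{\delta m}\Big]m(dy)=F(x,m),\tag{1.2}$$
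with $U(T,x,m)=G(x,m)$. Here $\frac{\delta U}{\delta m}$ is evaluated at $(t,x,m,y)$.

**Definition 1.3.** A function $U$ on $[0,T]\times\Omega\times\mathcal M$ is a *classical solution with state constraints* if:

1. $U$, $D_xU$ and $D_x^2U$ are continuous, $\frac{\delta U}{\delta m}$ is bounded, and $\frac{\delta U}{\delta m}$ and its first two $y$-derivatives are jointly continuous;
2. $U(T,\cdot,\cdot)=G$, and for every $x\in\Omega$ and $m\in\mathcal M_c$ the function $U(\cdot,x,m)$ is $C^1$ and (1.2) holds;
3. $U-\phi$ is bounded.

**Theorem 1.4.** *Let Assumptions 1.1 and 1.2 hold.*

1. *For every nonempty open set Ω, the master equation has exactly one classical solution with state constraints. The number $U(t_0,x,m_0)$ is the value of a player at $(t_0,x)$ in the unique equilibrium (1.3) issued from $m_0$.*
2. *Suppose that Ω is a bounded Lipschitz domain and $H\le C(1+|p|^q)$. Then condition 3 of Definition 1.3 may be replaced by the following: $U$ is bounded below, and $U(t,x,m)\to+\infty$ as $x\to\partial\Omega$, locally uniformly in $t<T$.*

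The Hamiltonian $|p|^q$ with $q<2$ is not twice differentiable, so Theorem 1.4 does not cover it. For this Hamiltonian, Appendix B proves that (1.3) is well posed and that $U$ is Hölder continuous in $m$.

### 1.4. Structure of the proof

The characteristics of (1.2) are the solutions of
$$\begin{cases}
\text{(i)} & -\partial_tu-\Delta u+H(x,Du)=F(x,m_t),\\
\text{(ii)} & \partial_tm-\Delta m-\operatorname{div}(H_p(x,Du)\,m)=0,\\
\text{(iii)} & u(T)=G(\cdot,m_T),\quad m_{t_0}=m_0,\quad u-\phi\ \text{is bounded}.
\end{cases}\tag{1.3}$$
Equation (ii) means that $m_t$ is the time-$t$ marginal of the diffusion with drift $-H_p(x,Du)$. We will see that this diffusion never leaves Ω. As in [4, 8], the proof has three parts.

1. Solve (1.3), and define $U(t_0,x,m_0)=u(t_0,x)$.
2. Prove that $U$ is Lipschitz in $m_0$, obtain a candidate derivative from a linearized system, and estimate the remainder.
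3. Derive (1.2) and prove uniqueness.

Section 2 collects standard tools, and Section 3 treats the Hamilton–Jacobi equation. Section 4 solves (1.3). Section 5 contains the estimates on the linearized system, and Section 6 proves the theorem. Two proofs from Section 3 are given in Appendix A.

We compare equilibria through their laws on path space, as in the weak formulation of Carmona and Lacker [5]. The exponential change of unknown in Lemma 3.2 is the usual one for quadratic backward SDEs [9].

## 2. Preliminaries

### 2.1. Interior estimates

Fix smooth bounded open sets $\Omega_n$ with $\overline\Omega_n\subset\Omega_{n+1}$ and $\bigcup_n\Omega_n=\Omega$. We work on a time interval $[t_0,T]$.

By *data* we mean a pair $(f,g)$, with $f$ Borel and both functions continuous in $x$, such that
$$|f,g|_*:=\|g\|_\infty+\int_{t_0}^T\|f(t,\cdot)\|_\infty\,dt<\infty.$$
The data are *regular* if $f$ is continuous, $f$ and $D_xf$ are bounded, and $g\in C^3_b(\Omega)$. A *solution* of
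$$-\partial_tu-\Delta u+H(x,Du)=f,\qquad u(T)=g\tag{2.1}$$
is a function with $u,Du,D^2u$ continuous that satisfies the equation after integration in time. Itô's formula applies to such functions.

We use the following classical facts for regular data; see [10, Chapters IV and V] and [14].

- **(I1)** If $u$ solves (2.1) on $[t_0,T]\times\Omega_{n+1}$, then $\sup_t\|u(t)\|_{C^{5/2}(\overline\Omega_n)}$ is bounded in terms of $n$, $H$, the norms of the data and $\sup|u|$ on that cylinder. A family with such bounds is precompact for the locally uniform convergence of $u,Du,D^2u$.
- **(I2)** Let $-\partial_tw-\Delta w-b\cdot Dw=f$ and $w(T)=g$ on $[t_0,T]\times\Omega_{n+1}$, with $b$ continuous, bounded and Lipschitz in $x$. Then
$$\sup_t\|w(t)\|_{C^{5/2}(\overline\Omega_n)}\le C\big(\|w\|_\infty+\|f\|_\infty+\|D_xf\|_\infty+\|g\|_{C^3}\big).$$
- **(I3)** Both equations can be solved in $\Omega_n$, with a bounded gradient, when the terminal and lateral values are given by one function in $C^3(\overline\Omega_n)$.

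### 2.2. Diffusions and relative entropy

Let $b$ be continuous on $[t_0,T]\times\Omega$, and let $\tau_n$ be the exit time from $\Omega_n$. The equation $dX=b\,ds+\sqrt2\,dB$, $X_t=x$, has a unique weak solution up to $\lim_n\tau_n$, and this solution is strong Markov. We write $P^b_{t,x}$ for its law and $E^b_{t,x}$ for the expectation.

We call $b$ *confining* if $P^b_{t,x}(\tau_n\le T)\to0$ for every $(t,x)$. In that case $P^b_{t,x}$ is a measure on $C([t,T];\Omega)$. For a finite signed measure $\mu$ we set $P^b_{t,\mu}=\int P^b_{t,x}\,\mu(dx)$. Wiener measure, which corresponds to zero drift in $\mathbb R^d$, is denoted by $\mathbb W_{t,x}$.

Girsanov's theorem gives
$$\operatorname{Ent}(P^{b'}_{t,x}\,|\,P^b_{t,x})=\tfrac14E^{b'}_{t,x}\int|b'-b|^2ds\tag{2.2}$$
for the laws stopped at $T\wedge\tau_n$. If $b$ and $b'$ are confining, this also holds on $[t,T]$. We combine (2.2) with Pinsker's inequality and the entropy inequality:
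$$\|P-Q\|_{TV}^2\le2\operatorname{Ent}(P|Q),\qquad P(S)\log\frac1{Q(S)}\le\operatorname{Ent}(P|Q)+\log2.\tag{2.3}$$

### 2.3. Remark on constants

Constants $C$ depend only on $T,H,F,G$, unless further arguments are displayed. Constants $C_n$ may also depend on the sets $\Omega_n$. No constant depends on the starting time, point or measure unless we say so.

## 3. Hamilton–Jacobi equation with state constraints

The *feedback* of a solution $u$ of (2.1) is $b=-H_p(x,Du)$.

**Proposition 3.1.** *For regular data, the value function $u=\inf_aJ(a)$ is finite and solves (2.1). Its feedback is confining and optimal. Moreover, $\|u-\phi\|_\infty\le|f,g|_*$ and*
$$\phi(t,x)\ge C_H^{-1}\log\frac1{\mathbb W_{t,x}(X_s\in\Omega\text{ for all }s\le T)}-C_HT.\tag{3.1}$$

*Proof.* See Appendix A. ∎

We call a solution of (2.1) *constrained* if $u-\phi$ is bounded. The next lemma replaces boundary regularity in all that follows.

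**Lemma 3.2 (Energy estimate for differences).** *Let $u_1,u_2$ solve (2.1) with data $(f_i,g_i)$ and feedbacks $b_i$. Suppose that $v=u_2-u_1$ is bounded, that $b_1$ is confining, and that $\delta:=|f_2-f_1,g_2-g_1|_*\le R$. Then $b_2$ is confining, and for all $(t,x)$ and $i=1,2$,*
$$\|v\|_\infty\le\delta,\qquad E^{b_i}_{t,x}\int_t^T\big(|Dv|^2+|b_1-b_2|^2\big)\,ds\le C(R)\,\delta^2.\tag{3.2}$$

*Proof.* Define
$$\mathcal B_1=H(x,Du_2)-H(x,Du_1)+b_1\cdot Dv,\qquad \mathcal B_2=H(x,Du_1)-H(x,Du_2)-b_2\cdot Dv.$$
Since $H$ is convex in $p$ with $C_H$-Lipschitz gradient,
$$\frac{|b_1-b_2|^2}{2C_H}\le\mathcal B_i\le\frac{C_H}2|Dv|^2.\tag{3.3}$$
Subtracting the two equations gives
$$(\partial_t+\Delta+b_1\cdot D)v=\mathcal B_1-(f_2-f_1),\qquad(\partial_t+\Delta+b_2\cdot D)v=-\mathcal B_2-(f_2-f_1).$$

**Step 1.** Let $\psi(r)=\cosh(C_Hr)-1$, so that $\psi''-\frac{C_H}2|\psi'|\ge\frac12$. Apply Itô's formula to $\psi(v(s,X_s))$ under $P^{b_i}_{t,x}$ and use (3.3):
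$$\tfrac12E^{b_i}_{t,x}\int_t^{T\wedge\tau_n}|Dv|^2ds\le\|\psi(v)\|_\infty+\delta\,\|\psi'(v)\|_\infty.\tag{3.4}$$
The right-hand side does not depend on $n$, and $|b_1-b_2|\le C_H|Dv|$. By (2.2), the entropy of the stopped law $P^{b_2}_{t,x}$ relative to the stopped law $P^{b_1}_{t,x}$ is bounded in $n$. The entropy inequality now shows that $b_2$ is confining.

**Step 2.** We may therefore let $n\to\infty$ in Itô's formula for $v$. This gives
$$\mathcal J(f_2-f_1,g_2-g_1)=v(t,X_t)+\int_t^T\mathcal B_1\,ds+\sqrt2\int_t^TDv\cdot dB\qquad P^{b_1}_{t,x}\text{-a.s.}\tag{3.5}$$
The same identity holds under $P^{b_2}_{t,x}$ with $-\mathcal B_2$ in place of $\mathcal B_1$. By (3.4), the stochastic integrals are square-integrable martingales. Taking expectations, we get $v\le\delta$ from the first identity and $v\ge-\delta$ from the second. Inserting $\|v\|_\infty\le\delta$ into (3.4) proves (3.2). ∎

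**Corollary 3.3.** *The feedback of every constrained solution is confining. For regular data, the value function is the only constrained solution. For every compact $\mathcal N\subset\mathcal M$ and every $R>0$,*
$$\lim_{n\to\infty}\ \sup\ P^b_{t,m}(\tau_n\le T)=0,\tag{3.6}$$
*where the supremum is over all $t$, all $m\in\mathcal N$, and all feedbacks of constrained solutions with $|f,g|_*\le R$.*

*Proof.* The first claim is Lemma 3.2 with $u_1=\phi$, and the second is the case $\delta=0$.

Let $b^0$ be the feedback of $\phi$. The functions $P^{b^0}_{t,x}(\tau_n\le T)$ are continuous on $[0,T]\times\Omega_n$ and decrease to zero. By Dini's theorem the convergence is locally uniform. By (2.2), (2.3) and (3.2), it is then also uniform over the feedbacks in question. Since $\mathcal N$ is tight, (3.6) follows. ∎

**Proposition 3.4.** *Let Ω be a bounded Lipschitz domain, let $H\le C(1+|p|^q)$, and let the data be regular. A solution of (2.1) is constrained if and only if it is bounded below and tends to $+\infty$ at $\partial\Omega$, locally uniformly in $t<T$.*

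*Proof.* See Appendix A. ∎

## 4. Forward-backward system

### 4.1. Existence of solutions

**Theorem 4.1.** *For every $(t_0,m_0)\in[0,T]\times\mathcal M$, system (1.3) has a solution.*

*Proof.* Let $\mathcal Z$ be the set of measures $Q$ on $C([t_0,T];\Omega)$ with initial marginal $m_0$ and $\operatorname{Ent}(Q\,|\,P^{b^0}_{t_0,m_0})\le C_0$. This set is convex and narrowly compact.

The marginals $Q_t$ of any $Q\in\mathcal Z$ define regular data $(F(\cdot,Q_t),G(\cdot,Q_T))$. Let $b$ be the feedback of the corresponding constrained solution, and set $\mathcal S(Q)=P^b_{t_0,m_0}$. By (2.2) and (3.2), $\mathcal S$ maps $\mathcal Z$ into itself if $C_0$ is large enough.

If $Q^j\to Q$, then all marginals converge. By Assumption 1.2 and dominated convergence, the data converge in $|\cdot|_*$. Then (3.2) and Pinsker's inequality give $\mathcal S(Q^j)\to\mathcal S(Q)$ in total variation. The Schauder–Tychonoff theorem provides a fixed point. ∎

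### 4.2. Uniqueness and stability

We allow an error in the second system, because this is needed in Section 6.

**Lemma 4.2.** *Let $(u_1,m^1)$ solve (1.3), and let $P^1=P^{b_1}_{t_0,m_0^1}$. Let $u_2$ be a constrained solution with data $(f_2,g_2)$, and let $P^2=P^{b_2}_{t_0,m^2_0}$ have marginals $m^2_t$. Set*
$$\epsilon=\|m_0^2-m_0^1\|_{TV},\qquad\eta=\big|f_2-F(\cdot,m^2_t),\ g_2-G(\cdot,m^2_T)\big|_*.$$
*Then, with $\delta$ as in Lemma 3.2,*
$$\|P^2-P^1\|_{TV}+\|u_2-u_1\|_\infty+\delta\le C(\epsilon+\eta).$$

*Proof.* Put $\gamma=\|P^2-P^1\|_{TV}$. Since $F'$ and $G'$ are bounded, $\|v\|_\infty\le\delta\le C\gamma+\eta$.

Integrate (3.5) against $P^1$, integrate its counterpart against $P^2$, and subtract:
$$E^1\!\!\int\mathcal B_1\,ds+E^2\!\!\int\mathcal B_2\,ds=\int v(t_0)\,d(m_0^2-m_0^1)-\int\mathcal J(f_2-f_1,g_2-g_1)\,d(P^2-P^1).$$
By monotonicity, the last integral is at least $-\eta\gamma$. Hence (3.3) gives
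$$E^1\!\!\int|b_1-b_2|^2ds\le2C_H(\delta\epsilon+\eta\gamma).$$
Apply Pinsker's inequality for each starting point, and integrate against $m_0^1$:
$$\gamma\le\epsilon+\Big(\tfrac12E^1\!\!\int|b_1-b_2|^2ds\Big)^{1/2}\le\epsilon+C\big((\gamma+\eta)\epsilon+\eta\gamma\big)^{1/2}.$$
Young's inequality gives $\gamma\le C(\epsilon+\eta)$, and the other bounds follow. ∎

In particular, the solution of (1.3) is unique. We define the *master field* by $U(t_0,x,m_0)=u(t_0,x)$. Uniqueness and the Markov property give
$$U(t,x,m_t)=u(t,x)\qquad\text{for }t_0\le t\le T.\tag{4.1}$$
The function $U-\phi$ is bounded. By (I1), the equilibrium feedbacks are therefore bounded and Lipschitz in $x$ on each $\Omega_n$, uniformly in $(t_0,m_0)$.

**Lemma 4.3.** *$U$, $D_xU$ and $D^2_xU$ are continuous on $[0,T]\times\Omega\times\mathcal M$.*

*Proof.* Let $(t_j,m_0^j)\to(t_0,m_0)$. Extend the corresponding solutions $(u_j,m^j)$ to $[0,T]$ by setting $m^j_t=m^j_0$ for $t<t_j$ and solving (2.1) on the whole interval.

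By (I1), a subsequence of $u_j$ converges locally uniformly, with two spatial derivatives, to a function $\bar u$ with $\bar u-\phi$ bounded. The feedbacks $b_j$ converge locally uniformly to $\bar b=-H_p(x,D\bar u)$.

By (2.2) and (2.3), the laws stopped at $\tau_n$ converge in total variation, uniformly in the starting time and point. Hence $\bar b$ inherits (3.6), and
$$\|P^{b_j}_{t_j,m^j_0}-P^{\bar b}_{t_j,m^j_0}\|_{TV}\to0.$$
Since $\bar b$ is locally Lipschitz and confining, its diffusion depends continuously on the starting time and point. So for each $t\ge t_0$, the measure $m^j_t$ converges narrowly to the marginal $\bar m_t$ of $P^{\bar b}_{t_0,m_0}$.

Passing to the limit in the equation shows that $(\bar u,\bar m)$ solves (1.3). Uniqueness identifies the limit and proves the lemma. ∎

## 5. A priori estimates on the linearized system

Fix $(t_0,m_0)$. Let $(u,m)$ be the solution of (1.3), let $b$ be its feedback, and put
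$$P=P^b_{t_0,m_0},\qquad A=D^2_pH(x,Du).$$
We write $E$ for integration against $P$. For a given $x\in\Omega$, we study the following system in the variables $(t,y)$:
$$\begin{cases}
\text{(i)} & -\partial_t\zeta-\Delta\zeta-b\cdot D\zeta=\int F'(z,m_t,y)\,\mu_t(dz),\\
\text{(ii)} & \partial_t\mu-\Delta\mu+\operatorname{div}(b\mu)-\operatorname{div}(mAD\zeta)=0,\\
\text{(iii)} & \zeta(T,y)=\int G'(z,m_T,y)\,\mu_T(dz),\quad\mu_{t_0}=\delta_x.
\end{cases}\tag{5.1}$$
This is the linearization of (1.3), with the two spatial arguments of $F'$ and $G'$ exchanged. Because of the exchange, the candidate derivative is $y\mapsto\zeta(t_0,y)$. Its regularity in $y$ will thus follow from interior estimates alone.

### 5.1. Test functions

**Lemma 5.1.** *For regular data $(f,g)$, the function $\zeta(t,y)=E^b_{t,y}[\mathcal J(f,g)]$ solves*
$$-\partial_t\zeta-\Delta\zeta-b\cdot D\zeta=f,\qquad\zeta(T)=g,$$
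*and satisfies the estimate (I2). If $\hat b$ is the feedback of any solution of (1.3) on $[t_0,T]$, then*
$$\|\zeta\|_\infty^2+E^{\hat b}_{t,y}\int_t^T|D\zeta|^2ds\le C\,|f,g|_*^2,\tag{5.2}$$
*and, $P^{\hat b}_{t,y}$-almost surely,*
$$\mathcal J(f,g)=\zeta(t,X_t)+\int_t^T(\hat b-b)\cdot D\zeta\,ds+\sqrt2\int_t^TD\zeta\cdot dB.\tag{5.3}$$

*Proof.* Since $b$ is confining, $\zeta$ is the bounded pointwise limit of the solutions of the Dirichlet problems on $\Omega_n$ with boundary values $g$. By (I2), it solves the equation. Clearly $\|\zeta\|_\infty\le|f,g|_*$.

Under $P^{\hat b}_{t,y}$, the drift of $\zeta^2(s,X_s)$ is
$$2|D\zeta|^2-2\zeta f+2\zeta(\hat b-b)\cdot D\zeta\ \ge\ |D\zeta|^2-2\|\zeta\|_\infty|f|-\|\zeta\|_\infty^2|\hat b-b|^2.$$
Integrate up to $T\wedge\tau_n$, use (3.2), and let $n\to\infty$. This gives (5.2). Formula (5.3) is then Itô's formula. ∎

### 5.2. An existence theorem for the linearized system

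We first note that for $\Psi\in\{F,G\}$, every $m\in\mathcal M$ and every finite signed measure $\mu$,
$$\iint\Psi'(z,m,y)\,\mu(dz)\,\mu(dy)\ge0.\tag{5.4}$$
To see this, assume $\|\mu\|_{TV}\le1$ and set $m^r=(1-2r)m+r|\mu|$ with $r<\frac12$. For $0<s\le r$, apply monotonicity to $m^r$ and $m^r+s\mu$. Divide by $s^2$, let $s\to0$, and then let $r\to0$.

Let $\Pi$ be a finite signed measure on $C([t_0,T];\Omega)$, with marginals $\Pi_t$. Define
$$f^\Pi(t,y)=\int F'(z,m_t,y)\,\Pi_t(dz),\qquad g^\Pi(y)=\int G'(z,m_T,y)\,\Pi_T(dz).$$
These are regular data, with norms at most $C\|\Pi\|_{TV}$. Let $\zeta^\Pi$ be the function that Lemma 5.1 associates with them, and set
$$\mathcal Q(\Pi,\Pi')=\int\mathcal J(f^\Pi,g^\Pi)\,d\Pi'.$$
By (5.4), $\mathcal Q(\Pi,\Pi)\ge0$.

The energy space is $\mathcal H=L^2(m_t(dy)\,dt;\mathbb R^d)$. For $\theta\in\mathcal H$, put
$$N^\theta=\frac1{\sqrt2}\int_{t_0}^T\theta(s,X_s)\cdot dB_s.$$
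Then $\|N^\theta P\|_{TV}\le\|N^\theta\|_{L^2(P)}\le\|\theta\|_{\mathcal H}$. By (5.3) with $\hat b=b$ and the Itô isometry,
$$\mathcal Q(\Pi,N^\theta P)=\langle D\zeta^\Pi,\theta\rangle_{\mathcal H}.\tag{5.5}$$

The measure $N^\theta P$ is the first variation of $P$ when the drift is perturbed in the direction $\theta$. We therefore interpret (5.1) as
$$\Pi=P^b_{t_0,x}+N^\theta P,\qquad\theta=-AD\zeta^\Pi,\tag{5.6}$$
with $\zeta=\zeta^\Pi$ and $\mu_t=\Pi_t$.

**Theorem 5.2.** *For every $x\in\Omega$, system (5.6) has a unique solution, and $\|\theta\|_{\mathcal H}+\|\Pi\|_{TV}\le C$.*

*Proof.* Write $\theta=A^{1/2}\xi$ with $\xi\in\mathcal H$, and define $\mathcal T\xi=A^{1/2}D\zeta^{N^\theta P}$. By (5.2) and the bound $A\le C_HI$, the map $\mathcal T$ is a bounded linear operator on $\mathcal H$. By (5.5),
$$\langle\mathcal T\xi,\xi\rangle_{\mathcal H}=\mathcal Q(N^\theta P,N^\theta P)\ge0.$$
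With $\xi=-A^{1/2}D\zeta^\Pi$ and $\Pi_0=P^b_{t_0,x}$, system (5.6) becomes
$$(I+\mathcal T)\xi=-A^{1/2}D\zeta^{\Pi_0}.$$
By (5.2), the right-hand side has norm at most $C$. The Lax–Milgram theorem gives a unique solution, with $\|\xi\|_{\mathcal H}\le C$. ∎

We define
$$K(t_0,x,m_0,y)=\zeta^\Pi(t_0,y).$$
Theorem 5.2 and Lemma 5.1 give
$$|K|\le C,\qquad\|K(t_0,x,m_0,\cdot)\|_{C^{5/2}(\overline\Omega_n)}\le C_n.\tag{5.7}$$

### 5.3. Estimate of the remainder

**Theorem 5.3.** *Let $\hat m_0\in\mathcal M$ and $\epsilon=\|\hat m_0-m_0\|_{TV}$. For every $x\in\Omega$ and every $n$,*
$$\Big|U(t_0,x,\hat m_0)-U(t_0,x,m_0)-\int K(t_0,x,m_0,y)\,(\hat m_0-m_0)(dy)\Big|\le C_n\epsilon^2+C\epsilon\,P(\tau_n\le T).\tag{5.8}$$

*Proof.* Use hats for the objects associated with $\hat m_0$. Let $v=\hat u-u$, and let $\mathcal B=\mathcal B_1$ be as in Lemma 3.2, with $u_1=u$ and $u_2=\hat u$. Let $(\Pi,\theta)$ solve (5.6), and write $\zeta=\zeta^\Pi$. Lemmas 4.2 and 3.2 give
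$$\|\hat P-P\|_{TV}+\|v\|_\infty\le C\epsilon,\qquad\sup_{t,y}\,\big(E^b_{t,y}+E^{\hat b}_{t,y}\big)\int_t^T|Dv|^2ds\le C\epsilon^2.\tag{5.9}$$
We compute $\mathcal Q(\Pi,\hat P-P)$ in two ways.

**Step 1.** We have $\hat b-b=-\hat ADv$, where $\hat A=\int_0^1D^2_pH(\cdot,Du+sDv)\,ds$. Integrating (5.3) against $\hat P$ and against $P$ gives
$$\mathcal Q(\Pi,\hat P-P)=\int K(t_0,x,m_0,y)\,(\hat m_0-m_0)(dy)-\hat E\int_{t_0}^T\hat ADv\cdot D\zeta\,ds.\tag{5.10}$$

**Step 2.** Let $(f,g)$ and $(\hat f,\hat g)$ be the data of the two equilibria. By Assumption 1.2 and (5.9),
$$\int F'(z,m_t,y)\,(\hat m_t-m_t)(dy)=(\hat f-f)(t,z)+O(\epsilon^2)$$
uniformly in $(t,z)$, and likewise for $G$. Fubini's theorem gives
$$\mathcal Q(\Pi,\hat P-P)=\int\mathcal J(\hat f-f,\hat g-g)\,d\Pi+O(\epsilon^2).$$
Insert (3.5) and (5.6). The last integral equals
$$v(t_0,x)+E^b_{t_0,x}\int_{t_0}^T\mathcal B\,ds+E\Big[N^\theta\int_{t_0}^T\mathcal B\,ds\Big]+\langle Dv,\theta\rangle_{\mathcal H}.$$
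The second term is $O(\epsilon^2)$ by (3.3) and (5.9). For the third, the Markov property gives
$$E\Big(\int_{t_0}^T\mathcal B\,ds\Big)^2=2E\int_{t_0}^T\mathcal B(s,X_s)\,E^b_{s,X_s}\Big[\int_s^T\mathcal B\,dr\Big]ds\le C\epsilon^4.$$
By the Cauchy–Schwarz inequality, the third term is also $O(\epsilon^2)$. Comparing with (5.10), we find that the quantity inside the absolute value in (5.8) equals
$$E\int_{t_0}^TADv\cdot D\zeta\,ds-\hat E\int_{t_0}^T\hat ADv\cdot D\zeta\,ds+O(\epsilon^2).\tag{5.11}$$

**Step 3.** Split both time integrals in (5.11) at $T\wedge\tau_n$.

Before $\tau_n$ we use interior estimates. The function $v$ solves a linear equation with drift $-\int_0^1H_p(\cdot,Du+sDv)\,ds$ and with regular data of size $C\epsilon$. By (I2), on $[t_0,T]\times\Omega_n$ we have
$$|Dv|+|\hat A-A|\le C_n\epsilon,\qquad|D\zeta|\le C_n.$$
Since $\|\hat P-P\|_{TV}\le C\epsilon$, the two contributions from $[t_0,T\wedge\tau_n]$ differ by at most $C_n\epsilon^2$.

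After $\tau_n$ we use the energy. Apply the strong Markov property at $\tau_n$, followed by the Cauchy–Schwarz inequality, (5.2) and (5.9). The two remaining contributions are at most
$$C\epsilon\,(P+\hat P)(\tau_n\le T)\le C\epsilon\,P(\tau_n\le T)+C\epsilon^2.$$
This proves (5.8). ∎

## 6. The solution to the Master Equation

### 6.1. Differentiability of the master field

**Lemma 6.1.** *$U$ has the derivative $\frac{\delta U}{\delta m}=K$. The functions $K$, $D_yK$ and $D_y^2K$ are jointly continuous.*

*Proof.* Apply (5.8) at $m$ with the two measures $(1-s)m+s\delta_y$ and $(1-s)m$, and subtract. Together with (3.6), this gives
$$K(t,x,m,y)=\lim_{s\downarrow0}\frac{U(t,x,(1-s)m+s\delta_y)-U(t,x,(1-s)m)}{s}.$$
The convergence is uniform in $t,x,y$ and in $m$ belonging to a compact subset of $\mathcal M$. The quotients are continuous by Lemma 4.3, so $K$ is continuous. The bound (5.7) and the Arzelà–Ascoli theorem then give the continuity of $D_yK$ and $D_y^2K$.

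Finally, (5.8) shows that $s\mapsto U(t,x,(1-s)m+s\hat m)$ has derivative $\int K\,d(\hat m-m)$. Integrating in $s$ identifies $K$ with $\frac{\delta U}{\delta m}$. ∎

### 6.2. The master field satisfies the master equation

*Proof of Theorem 1.4.*

**Step 1: existence.** Conditions 1 and 3 of Definition 1.3 hold by Proposition 3.1, Lemmas 4.3 and 6.1, and (5.7). By Corollary 3.3, $U$ is the value of a player in the equilibrium. The terminal condition is clear.

Let $t_0<T$ and $m_0\in\mathcal M_c$, and choose $n$ with $\operatorname{supp}m_0\subset\Omega_n$. Fix $x$. For small $h>0$, put
$$K_h(y)=\int_0^1K\big(t_0+h,x,(1-s)m_0+sm_{t_0+h},y\big)\,ds.$$
By (4.1),
$$U(t_0+h,x,m_0)-U(t_0,x,m_0)=u(t_0+h,x)-u(t_0,x)-E\big[K_h(X_{t_0+h})-K_h(X_{t_0})\big].$$
The drift is bounded on $\Omega_n$, so $P(\tau_n\le t_0+h)=o(h)$. Since $K_h$ is uniformly bounded, the last expectation equals
$$E\int_{t_0}^{(t_0+h)\wedge\tau_n}(\Delta+b\cdot D)K_h(X_s)\,ds+o(h).$$
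By Lemma 6.1, $K_h\to K(t_0,x,m_0,\cdot)$ in $C^2(\overline\Omega_n)$. Divide by $h$, let $h\downarrow0$, and use (1.3)(i). We obtain (1.2) with the right derivative in time.

All other terms in (1.2) are continuous in $t$. A continuous function with a continuous right derivative is $C^1$, so condition 2 holds.

**Step 2: approximate characteristics of another solution.** Let $V$ be any classical solution with state constraints, and write $K_V=\frac{\delta V}{\delta m}$. Fix $t_0<T$ and $m_0\in\mathcal M_c$, and take $n$ with $\operatorname{supp}m_0\subset\Omega_n$. We may use (1.2) only at compactly supported measures, so we remove each player at time $\tau_n$.

We claim that there is a narrowly continuous flow $m^n$ such that $m_t^n$ is the law of $X_t$ on $\{\tau_n>t\}$, where $X$ has initial law $m_0$ and drift
$$b^n(t,y)=-H_p\big(y,D_xV(t,y,m_t^n)\big).$$
This follows as in Theorem 4.1. Consider the laws $Q$ with initial marginal $m_0$ and entropy at most $C$ relative to $\mathbb W_{t_0,m_0}$, where $C$ is large and depends on $n$ and $V$. On this convex compact set, narrow convergence implies setwise convergence. Hence $Q(X_t\in\cdot\,,\ \tau_n>t)$ is continuous in $Q$ for each $t$. It is also continuous in $t$, because $\tau_n$ has a density under Wiener measure.

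Map $Q$ to the law with the corresponding drift before $\tau_n$ and zero drift afterwards. These drifts are uniformly bounded, so the set is mapped into itself. The map is continuous by (2.2) and (2.3), and a fixed point gives the flow.

**Step 3: the equation along this flow.** Set $v^n(t,x)=V(t,x,m^n_t)$. For $t<t'$ and $\varphi\in C^2(\Omega)$, Itô's formula gives
$$\int\varphi\,d(m^n_{t'}-m^n_t)=\int_t^{t'}\!\!\int(\Delta+b^n\cdot D)\varphi\,dm^n_s\,ds-\mathbb E\big[\varphi(X_{\tau_n});\,t<\tau_n\le t'\big].$$
Apply this on each interval of a partition, with $\varphi$ the average of $K_V$ along the segment joining $m^n_t$ to $m^n_{t'}$.

The measures supported in $\overline\Omega_n$ form a compact set. For fixed $x$, the functions $K_V,D_yK_V,D_y^2K_V$ are uniformly continuous when $m$ lies in this set and $y\in\overline\Omega_n$. By (1.2), so is $\partial_tV$. Refine the partition and use (1.2). We find that $v^n$ solves (2.1) with data
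$$f=F(\cdot,m^n_t)+e^n,\qquad g=G(\cdot,m_T^n),$$
where
$$e^n(t,x)\,dt=\mathbb E\big[K_V(t,x,m^n_t,X_{\tau_n});\ \tau_n\in dt\big].$$
The function $e^n$ is well defined because $\tau_n$ has a density. It is continuous in $x$, and
$$\int_{t_0}^T\|e^n(t,\cdot)\|_\infty\,dt\le\|K_V\|_\infty\,p_n,\qquad p_n:=P^{b^n}_{t_0,m_0}(\tau_n\le T)\le1.$$

**Step 4: uniqueness.** Since $V-\phi$ is bounded, $v^n$ is a constrained solution with feedback $b^n$. Its data are bounded in $|\cdot|_*$ uniformly in $n$. Therefore $p_n\to0$ by (3.6).

The marginals of $P^{b^n}_{t_0,m_0}$ are within $p_n$ of $m^n_t$ in total variation. So Lemma 4.2 applies with $\epsilon=0$ and $\eta\le(C+\|K_V\|_\infty)p_n$. Since $v^n(t_0,\cdot)=V(t_0,\cdot,m_0)$, letting $n\to\infty$ gives
$$V(t_0,\cdot,m_0)=U(t_0,\cdot,m_0).$$
As $\mathcal M_c$ is dense in $\mathcal M$, we conclude that $V=U$. This proves part 1.

**Step 5: the boundary condition.** Under the hypotheses of part 2, Proposition 3.4 shows that $\phi$, and hence $U$, is bounded below and blows up at the boundary.

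Conversely, let $V$ satisfy conditions 1 and 2 of Definition 1.3, be bounded below, and blow up at the boundary. At $m=0$ the integral in (1.2) vanishes, so $V(\cdot,\cdot,0)$ solves (2.1) with regular data. By Proposition 3.4, $V(\cdot,\cdot,0)-\phi$ is bounded. Since $K_V$ is bounded, $V-\phi$ is bounded as well. ∎

**Remark 6.2.** By (5.7) and (I1), the integrand in (1.2) is bounded by a continuous weight $\omega(y)$, uniformly in $(t,x,m)$. Approximating $m$ by its restrictions to $\Omega_n$ shows that (1.2) holds whenever $\int\omega\,dm<\infty$. This is the counterpart of the inverse moment condition in [8].

## Appendix A. Proofs of results from Section 3

In this appendix, constants may depend on the data and on the starting point. We write $\tau$ for the exit time from Ω.

*Proof of Proposition 3.1.*

**Step 1: approximation.** Choose smooth functions $0\le\chi_n\le1$ that vanish on $\Omega_{n-1}$ and equal $1$ on $\partial\Omega_n$. By (I3), equation (2.1) has a solution $u^{k,n}$ in $\Omega_n$ with terminal and lateral values $g+k\chi_n$. Since $H(x,0)\le C_H$, these solutions are bounded below uniformly in $k$ and $n$.

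For an upper bound we use a barrier as in [11]. On a ball $B_R(x_0)\Subset\Omega_{n-1}$, set
$$\psi(x)=(R^2-|x-x_0|^2)^{-\beta},\qquad\beta=1/(q-1).$$
Since $(\beta+1)q>\beta+2$, we have $-\Delta\psi+H(x,D\psi)\ge-C$ in the ball. The maximum principle gives $u^{k,n}\le\psi+C$ there.

By (I1), we may pass to the limit along subsequences, first as $n\to\infty$ and then as $k\to\infty$. The limit $u$ solves (2.1) and is bounded below. It is also the limit of a diagonal sequence $u^j=u^{k_j,n_j}$ with $k_j,n_j\to\infty$.

For an admissible control $a$, Itô's formula gives
$$u^{k,n}(t,x)\le\mathbb E\Big[\int_t^{T\wedge\tau_n}(L+f)\,ds+g(X_{T\wedge\tau_n})\Big]+k\,\mathbb P(\tau_{n-1}\le T).$$
The right-hand side tends to $J(a)$ as $n\to\infty$. Hence $u(t,x)\le J(a)$.

**Step 2: confinement.** Let $P^j$ be the law of the diffusion from $(t,x)$ that uses the feedback $b^j$ of $u^j$ until $\tau_{n_j}$, and zero drift afterwards. Itô's formula and (1.1) give
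$$\frac1{4C_H}E^j\int_t^{T\wedge\tau_{n_j}}|b^j|^2ds+k_j\,P^j(\tau_{n_j}\le T)\le u^j(t,x)+C\le C.$$
Thus $\operatorname{Ent}(P^j|\mathbb W_{t,x})\le C$ and $P^j(\tau\le T)\to0$.

The events $S_l=\{\tau_l\le T<\tau\}$ decrease to the empty set. By (2.3),
$$\limsup_{j\to\infty}P^j(\tau_l\le T)\le\frac{C}{\log(1/\mathbb W_{t,x}(S_l))}\xrightarrow[l\to\infty]{}0.$$
The drifts $b^j$ converge uniformly on $[t_0,T]\times\overline\Omega_l$ to the feedback $b$ of $u$. So the laws stopped at $\tau_l$ converge in total variation, and $b$ is confining.

**Step 3: optimality.** Apply Itô's formula to $u$ under $P^b_{t,x}$ up to $T\wedge\tau_n$. Since $u$ and $L$ are bounded below, Fatou's lemma gives $u(t,x)\ge J(b)$. With Step 1, this shows that $u$ is the value function and that $b$ is optimal.

The bound $\|u-\phi\|_\infty\le|f,g|_*$ follows from the definition of the value. For $f=g=0$, (1.1) and Girsanov's theorem give
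$$\phi(t,x)\ge C_H^{-1}\operatorname{Ent}(P^b_{t,x}|\mathbb W_{t,x})-C_HT.$$
Since $P^b_{t,x}(\tau>T)=1$, this entropy is at least $-\log\mathbb W_{t,x}(\tau>T)$. This proves (3.1). ∎

*Proof of Proposition 3.4.* A constrained solution blows up at the boundary by (3.1) and the uniform exterior cone condition. Conversely, let $\tilde u$ be a solution that is bounded below and blows up at the boundary. We show that $\tilde u$ equals the value function $u$.

**Step 1: $\tilde u\ge u$.** Let $\tilde b$ be the feedback of $\tilde u$. Itô's formula up to $T\wedge\tau_n$ gives
$$E^{\tilde b}_{t,x}\Big[\int_t^{T\wedge\tau_n}|\tilde b|^2ds+\tilde u(T\wedge\tau_n,X_{T\wedge\tau_n})\Big]\le C.$$
So the stopped laws have bounded entropy relative to $\mathbb W_{t,x}$, and $P^{\tilde b}_{t,x}(\tau_n\le T-\eta)\to0$ for each $\eta>0$.

Since $\partial\Omega$ has Lebesgue measure zero,
$$\lim_{\eta\to0}\limsup_{n\to\infty}\mathbb W_{t,x}(T-\eta<\tau_n\le T)\le\mathbb W_{t,x}(X_T\in\partial\Omega)=0.$$
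By (2.3), $\tilde b$ is confining. Fatou's lemma gives $\tilde u(t,x)\ge J(\tilde b)\ge u(t,x)$.

**Step 2: $\tilde u\le u$.** Let $q'=q/(q-1)$. The growth conditions on $H$ give
$$C^{-1}|a|^{q'}-C\le L(x,a)\le C(1+|a|^{q'}).$$
So the optimal control $a$ for $u(t,x)$ satisfies $\mathbb E\int|a|^{q'}ds<\infty$. Let $X$ be its trajectory.

A bounded Lipschitz domain has a smooth, compactly supported, inward transversal vector field $\nu$. That is, for some $r>0$ and all small $\eta>0$,
$$y+\eta\nu(z)\in\Omega\qquad\text{whenever }y\in\overline\Omega\text{ and }|z-y|\le r.$$
For fixed $\eta$, these points form a compact subset of Ω.

Apply Proposition 3.1 to the ball $B_r(0)$ and the Hamiltonian $(1+|p|^2)^{q/2}$. The resulting feedback is locally Lipschitz, so we can drive it with the same Brownian motion as $X$. We obtain a process $Y$ with values in $B_r(0)$ such that
$$Y_t=0,\qquad dY=a'\,ds+\sqrt2\,dB,\qquad\mathbb E\int|a'|^{q'}ds<\infty.$$
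The process $Z=X-Y$ has $\dot Z=a-a'$ and $|Z-X|<r$. Hence $X^\eta=X+\eta\nu(Z)$ stays in a compact subset of Ω, and its control is
$$a^\eta=a+\eta D\nu(Z)(a-a').$$
Itô's formula on that compact set gives $\tilde u(t,x+\eta\nu(x))\le J(a^\eta)$. By dominated convergence, $J(a^\eta)\to J(a)=u(t,x)$ as $\eta\to0$. ∎

## Appendix B. Pure power Hamiltonians

**Proposition B.1.** *Let $H(p)=|p|^q$ with $1<q<2$, and let Assumption 1.2 hold. Then (1.3) has a unique solution for every $(t_0,m_0)$, and*
$$|U(t,x,m)-U(t,x,\hat m)|\le C\|m-\hat m\|_{TV}^{\,q-1}.$$

*Proof.* Facts (I1) and (I3) for (2.1), and the proof of Proposition 3.1, use only convexity, the growth bounds and the local Lipschitz continuity of $H$, together with the continuity of $H_p$. They therefore remain valid.

In place of (3.3), we have
$$C^{-1}|b_1-b_2|^{q'}\le\mathcal B_i\le C|Dv|^q\le C+\tfrac12|Dv|^2,\qquad|b_1-b_2|\le C|Dv|^{q-1}.$$
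Repeat the proof of Lemma 3.2 with $\psi(r)=\cosh r-1$. The right-hand side of (3.4) gains the term $CT\|\psi'(v)\|_\infty$. Confinement and the bound $\|v\|_\infty\le\delta$ follow as before, and
$$E^{b_i}_{t,x}\int_t^T|Dv|^2ds\le C(R)\,\delta,\qquad E^{b_i}_{t,x}\int_t^T|b_1-b_2|^2ds\le C(R)\,\delta^{q-1}.$$
These bounds suffice for the proof of Theorem 4.1.

For two solutions of (1.3), the identity in the proof of Lemma 4.2 gives
$$E^1\int|b_1-b_2|^{q'}ds\le C\gamma\epsilon.$$
Since $q'>2$, the inequalities of Hölder and Pinsker yield $\gamma\le\epsilon+C(\gamma\epsilon)^{1/q'}$. Hence $\gamma\le C\epsilon^{q-1}$. As $\|v\|_\infty\le C\gamma$, uniqueness and the stated estimate follow. ∎
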